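\documentclass[aps,onecolumn,tightenlines]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}
\title{The Most Powerful Test of Local Realism with
Greenberger-Horne-Zeilinger Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongest test of local realism that projective
measurements allow on a Greenberger-Horne-Zeilinger (GHZ) state of
$N\geq4$ photons. The optimum is taken over all settings, all Bell
inequalities and all ways of analyzing the data. It is attained by a
parity test with random phases, for every number of runs and every
significance level, and it persists under white noise down to a
visibility of $60\%$ for four photons and less for more photons. The
proof rests on one explicit local model that is least favorable for all
tests at once. The statistical strength of the four-photon GHZ state is
found to be exactly $\log_2(3/2)$ bits per run. At the visibility
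reported by Zhao \textit{et al.}, the optimal test yields about twice as
many standard deviations as the Mermin-Ardehali-Belinskii-Klyshko
inequality. For three photons in the pure state we prove that no choice
of settings exceeds the strength $\log_2(4/3)$ of the usual GHZ argument.
\end{abstract}
\maketitle

The entangled states of Greenberger, Horne and Zeilinger (GHZ)
\cite{ghz} have perfect correlations that quantum mechanics (QM) predicts
and local realism (LR) cannot reproduce. They also violate the
Mermin-Ardehali-Belinskii-Klyshko (MABK) inequalities by a factor
exponential in the number of particles \cite{mabk}. A real experiment,
however, records finitely many imperfect events, and it refutes LR only
with some statistical confidence. When multi-photon events are scarce, it
matters how much evidence against LR can be drawn from each of them.

Zhao \textit{et al.} \cite{zhao} observed four-photon GHZ correlations
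with a visibility of $78.4\%$. They confirmed a GHZ contradiction that
tolerates an error rate of $25\%$, and, in search of the largest
disagreement with LR, they violated the MABK inequality by $76$ standard
deviations. That inequality needs a visibility of $35.4\%$. More settings
reduce this to $32.9\%$ \cite{zukowski} and to below $32.5\%$ \cite{dvp},
and Cai \textit{et al.} \cite{cai} recently strengthened the GHZ
contradiction itself with many settings. A lower threshold need not bring
a higher significance, though \cite{jungnitsch}. Van Dam, Gill and
Gr\"unwald \cite{vandam} therefore ranked tests by their statistical
strength, the Kullback-Leibler divergence per run from the closest local
model, and found $\log_2(4/3)$ bits for the three-particle GHZ argument.
Optimal or nearly optimal data analysis is available once the settings
are fixed \cite{zhang,elkouss}, and settings have been optimized
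numerically in small scenarios \cite{acin,gill}. Gill asked for the best
experiment on a given state \cite{gill}. An answer requires a bound that
holds for arbitrarily many settings, and to our knowledge no sharp bound
of this kind has been published for any GHZ state.

In this Letter, we answer the question for projective measurements on
GHZ states. For four or more photons we construct a local model against
which every run, whatever its settings, carries no more information than
one toss of a biased coin. A known parity test extracts all of this
information, so it is optimal in power, in statistical strength and in
standard deviations simultaneously. For three photons we obtain the exact
statistical strength of the pure state.

We begin with the QM predictions. Consider
\begin{equation}
\rho_v=v\,|\Psi\rangle\langle\Psi|+(1-v)\frac{I}{2^N},\qquad
|\Psi\rangle=\frac{1}{\sqrt2}\left(|H\cdots H\rangle+|V\cdots V\rangle\right),
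\end{equation}
where $v$ is the visibility and $H,V$ are the eigenstates of $\sigma_z$.
For $N=4$, $|\Psi\rangle$ is the state of Ref.~\cite{zhao} with $H$ and
$V$ exchanged on two photons. We label the result of a projective
measurement on photon $j$ by its Bloch vector
$(s_j\cos\phi_j,s_j\sin\phi_j,z_j)$, with $s_j=(1-z_j^2)^{1/2}$. The
opposite result has $(-z_j,\phi_j+\pi)$ in place of $(z_j,\phi_j)$; to
the two poles we assign $\phi_j=0$ and $\pi$. The probability of a joint
result is
\begin{equation}
q=2^{-N}\left[1-v+v(M+X)\right],\label{q}
\end{equation}
where
\begin{equation}
M=\frac12\prod_j(1+z_j)+\frac12\prod_j(1-z_j),\qquad X=B\cos\Theta,\qquad
B=\prod_js_j,\qquad\Theta=\sum_j\phi_j .
\end{equation}
The arithmetic-geometric mean inequality gives $M\geq B$, so $M+X\geq0$.

In the \emph{parity test}, angles $\theta_j\in[0,\pi)$ are drawn
uniformly subject to $\sum_j\theta_j\equiv0\pmod\pi$, and observer $j$
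measures $\sigma_x\cos\theta_j+\sigma_y\sin\theta_j$. The score of the
run is the product of the $N$ results and the sign $\cos\sum_j\theta_j$.
The run is won if the score is $+1$. For any state $\rho$ the mean score
is the coherence $2\,\mathrm{Re}\langle H\cdots H|\rho|V\cdots V\rangle$,
since the average over angles removes all other matrix elements. For
$\rho_v$ it equals $v$. The test itself is not new. Discrete versions
appear in Refs.~\cite{buhrman,boyer,cai}. Bannink \textit{et al.}
\cite{bannink} studied the continuous version and gave classical
strategies for all such angle games, with success probability $2/3$ for
four players. We shall show that the largest mean score under LR is
\begin{equation}
\beta=\beta_N=2\left(\frac2\pi\right)^N\sum_{l\geq0}\frac{(-1)^{lN}}{(2l+1)^N},
\qquad
\beta_3=\frac12,\quad\beta_4=\frac13,\quad\beta_5=\frac5{24},\quad
\beta_6=\frac2{15}.\label{beta}
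\end{equation}

We compare the parity test with all tests of the following kind. In each
of $n$ runs, a referee chooses one projective measurement for each photon
of a fresh copy of the state. The choice may follow any joint
distribution and may depend on earlier data. At the end LR is rejected or
not, by any rule, possibly randomized. The test has level $\epsilon$ if
every local model is rejected with probability at most $\epsilon$. Local
models have measurable responses and may remember earlier runs. The power
of the test is its probability of rejecting LR on the quantum state. Let
$P_n(\epsilon)$ be the largest power with which $n$ tosses of a coin with
heads probability $(1+v)/2$ reject the value $(1+\beta)/2$ at level
$\epsilon$. Our main result is the following.

\medskip
\textit{Let $N\geq4$ and $2\beta/(1+\beta^2)\leq v\leq1$. There is a
local model, defined for all projective measurements, whose probabilities
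$p$ satisfy
\begin{equation}
(1+\beta)\,q\leq(1+v)\,p,\qquad(1-v)\,p\leq(1-\beta)\,q\label{main}
\end{equation}
for all settings and results. For every $n$ and $\epsilon$, no test of
level $\epsilon$ has power greater than $P_n(\epsilon)$ on $\rho_v$. The
parity test has power at least $P_n(\epsilon)$ on every state of
coherence at least $v$.}
\medskip

For four photons the range is $v\geq3/5$. By the last statement, the
parity test also has the best guaranteed power when only the coherence is
known and the form of the noise is not.

We first bound the score under LR. A deterministic response $f_j=\pm1$ on
$[0,\pi)$ extends to the circle by $f_j(\theta+\pi)=-f_j(\theta)$. The
mean score is then $(f_1*\cdots*f_N)(0)$, with convolutions taken in the
normalized measure. We use the rearrangement inequality on the circle
\cite{rearr}: for bounded measurable $g_0,g_1,g_2\geq0$,
\begin{equation}
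\int g_0\,(g_1*g_2)\leq\int g_0^\#\,(g_1^\#*g_2^\#),\label{riesz}
\end{equation}
where $\#$ denotes symmetric decreasing rearrangement. A nonnegative
symmetric decreasing function is a positive mixture of indicators of
centered arcs. The convolution of two such indicators is symmetric
decreasing, so convolution preserves this class.

For every measurable set $A$ we claim that
$\int_Ag_1*\cdots*g_k\leq\int_{A^\#}g_1^\#*\cdots*g_k^\#$. This is clear
for $k=1$. For $k>1$ put $G=g_1*\cdots*g_{k-1}$. By (\ref{riesz}) the
left side is at most $\int G^\#\,(1_{A^\#}*g_k^\#)$, which is a positive
mixture of integrals of $G^\#$ over centered arcs. Each of these is the
largest integral of $G$ over a set of the same measure. By induction we
may thus replace $G^\#$ by $g_1^\#*\cdots*g_{k-1}^\#$, and the claim
follows. Now take $g_j=1+f_j$, for which
$g_j^\#(\theta)=1+\mathrm{sgn}\cos\theta$, and shrink $A$ to a point. The
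convolutions are continuous and each $f_j$ has mean zero, so the score is
at most $E(0)$, where $E$ is the $N$-fold convolution of the square wave:
\begin{equation}
E(\Theta)=b\sum_{k=1,3,5,\ldots}(-1)^{N(k-1)/2}\,\frac{\cos k\Theta}{k^N},
\qquad b=2\left(\frac2\pi\right)^N.\label{E}
\end{equation}
Since $E(0)=\beta$, this proves the local bound (\ref{beta}). As $E$ is
symmetric decreasing and $E(\pi)=-\beta$, we also have $|E|\leq\beta$.

Under LR each run is therefore won with probability at most
$(1+\beta)/2$, whatever happened before. The number of wins is then
stochastically dominated by a binomial variable \cite{elkouss}. The
optimal (Neyman-Pearson) rule for the coin rejects when there are many
heads. Applied to the wins, it has level $\epsilon$ and power at least
$P_n(\epsilon)$ on every state of coherence at least $v$.

To show that no test does better, we now construct the model. The source
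draws angles $\lambda_1,\ldots,\lambda_N$ uniformly subject to
$\sum_j\lambda_j\equiv0\pmod{2\pi}$. Independently it draws a common
variable $\xi=+1,-1,0$ with probabilities $\alpha/2,\alpha/2,1-\alpha$,
where
\begin{equation}
\alpha=\frac{v(1+\beta)}{1+v}.
\end{equation}
Observer $j$ obtains the result $(z_j,\phi_j)$ when the distance on the
circle between $\phi_j$ and $\lambda_j$ is less than $\pi(1+\xi z_j)/2$.
The arcs of opposite results are complementary, so this is a local model.
For $\xi=0$ it is the familiar square-wave model, an $N$-party form of
Bell's \cite{bell}. The branches $\xi=\pm1$ supply the $H/V$
correlations. They only move the edges of the square wave, and this costs
coherence at second order in $z_j$.

The function equal to $+1$ on the centered arc of half-length
$\pi(1+z)/2$ and to $-1$ elsewhere has mean $z$ and Fourier coefficients
$F_k(z)=(2/\pi k)\sin[k\pi(1+z)/2]$. The probability of a joint result is
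the convolution of $N$ arc indicators at $\Theta$, that is,
\begin{equation}
p=2^{-N}\left[\alpha(M+C)+(1-\alpha)(1+E)\right],\qquad
C=\sum_{\xi=\pm1}\sum_{k\geq1}\cos k\Theta\prod_jF_k(\xi z_j).\label{p}
\end{equation}
Reversing the result of one observer changes the signs of $X$, $E$ and
$C$, because $F_k(-z)=(-1)^{k+1}F_k(z)$. The central estimate is that for
$N\geq4$ and all $z_j$ and $\Theta$,
\begin{equation}
X-C\leq(1-\beta)\left(1-\frac{\delta}{2\beta}\right),\qquad
\delta=\beta-E(\Theta)\in[0,2\beta].\label{key}
\end{equation}

Before proving (\ref{key}), we deduce the main result from it. Put
$R=\alpha(C-X)+(1-\alpha)E$. Then
\begin{equation}
R\geq\beta-\alpha+\delta\left[\frac{\alpha(1+\beta)}{2\beta}-1\right]
\geq\beta-\alpha,
\end{equation}
since the bracket is nonnegative exactly when
$v\geq2\beta/(1+\beta^2)$. Reversing one result gives
$R\leq\alpha-\beta$. As $2^Np=\alpha(M+X)+1-\alpha+R$, we obtain
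\begin{equation}
\alpha(M+X)+1+\beta-2\alpha\;\leq\;2^Np\;\leq\;\alpha(M+X)+1-\beta .
\end{equation}
The left side equals $2^Nq(1+\beta)/(1+v)$. The right side, multiplied by
$1-v$, is at most $2^Nq(1-\beta)$, because $v>\beta$ implies
$\alpha(1-v)\leq v(1-\beta)$. This is (\ref{main}).

By (\ref{main}), for each choice of settings the functions
\begin{equation}
\nu_+=\frac{(1-\beta)q-(1-v)p}{v-\beta},\qquad
\nu_-=\frac{(1+v)p-(1+\beta)q}{v-\beta}
\end{equation}
are probability distributions on the results, and
\begin{equation}
q=\frac{1+v}2\,\nu_++\frac{1-v}2\,\nu_-,\qquad
p=\frac{1+\beta}2\,\nu_++\frac{1-\beta}2\,\nu_- .\label{coin}
\end{equation}
Anyone who is handed $n$ tosses of an unknown coin can therefore simulate
the whole experiment. They choose the settings as the referee would, and
draw the results from $\nu_+$ after heads and from $\nu_-$ after tails.
One coin reproduces $\rho_v$ and the other reproduces our model; this is
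a comparison of experiments in Blackwell's sense \cite{blackwell}. Every
Bell test of level $\epsilon$ thus becomes a coin test of level
$\epsilon$ with the same power, which cannot exceed $P_n(\epsilon)$.

We turn to the proof of (\ref{key}). The product formula
$\cos(\pi z/2)=\prod_{k\ \mathrm{odd}}(1-z^2/k^2)$ and Bernoulli's
inequality $1-z^2/k^2\geq(1-z^2)^{1/k^2}$ give
$(1-z^2)^{5/4}\leq\cos(\pi z/2)\leq1-z^2$, since $\pi^2/8<5/4$. Hence
\begin{equation}
B^{5/2}\leq\Gamma\leq B,\qquad\Gamma=\prod_j\cos\frac{\pi z_j}2.\label{Gamma}
\end{equation}
From $|\sin kx|\leq k|\sin x|$ we get $|F_k(\pm z_j)|\leq2s_j/\pi$, and
Parseval's identity reads $2\sum_{k\geq1}F_k(\pm z_j)^2=s_j^2$. The
Cauchy-Schwarz inequality, applied to two of the factors in $C$, gives
\begin{equation}
|C|\leq(2/\pi)^{N-2}B.\label{CB}
\end{equation}
For $N\geq4$, Eq.~(\ref{beta}) gives $\beta\leq1/3$, $b<0.329$ and
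$b/1.005\leq\beta\leq1.0147\,b$. There are three cases.

(i) Suppose $\cos\Theta\leq-1/2$. By (\ref{CB}), $|C|\leq B/2$. The left
side of (\ref{key}) is then at most zero, while the right side is
nonnegative.

(ii) Suppose $\cos\Theta\geq-1/2$ and $B\leq0.82$. We keep the first
harmonics and bound the others, using $\sum_{k\geq2}k^{-4}<0.0824$ and
$\sum_{k=3,5,\ldots}k^{-4}<0.0147$. This gives
$C\geq b\Gamma\cos\Theta-0.0824\,b$ and
$\delta\leq b(1-\cos\Theta)+0.0294\,b$. It is therefore enough that
\begin{equation}
(B-b\Gamma)\cos\Theta+0.0824\,b\leq(1-\beta)
\left[1-1.005\left(\frac{1-\cos\Theta}2+0.0147\right)\right].
\end{equation}
Both sides are linear in $\cos\Theta$, so we check the endpoints. At
$\cos\Theta=-1/2$ the left side is below $0.03$ and the right side is
above $0.15$. At $\cos\Theta=1$ the left side is at most
$B-bB^{5/2}+0.0824\,b$. This increases with $B$, so it is at most
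$0.82-0.526\,b$. The right side is at least $0.985-b$, which is larger
because $b<0.329$.

(iii) Suppose $B\geq0.82$. Put $r^2=\sum_jz_j^2$. From
$B\leq e^{-r^2/2}$ we have $r^2<0.4$. We first show that
\begin{equation}
E-C\leq1-B,\label{loss}
\end{equation}
which compares the coherence that the model loses on tilting the
analyzers with the coherence that QM loses. Split
$C=C_{\rm o}+C_{\rm e}$ into odd and even harmonics. Let
$\tau=\sum_j\pm z_j$ with independent fair signs, so that
$\langle\tau^2\rangle=r^2$. For odd $k$ we have
$F_k(z)=F_k(0)\cos(k\pi z/2)$, and
$\prod_j\cos(k\pi z_j/2)=\langle\cos(k\pi\tau/2)\rangle$. Therefore
\begin{equation}
E-C_{\rm o}\leq b\sum_{k\ \mathrm{odd}}
\frac{1-\langle\cos(k\pi\tau/2)\rangle}{k^N},\qquad
|C_{\rm e}|\leq2\sum_{l\geq1}\prod_j\frac{|\sin l\pi z_j|}{l\pi}.\label{oe}
\end{equation}
Let $\kappa=b\sum_{k\ \mathrm{odd}}k^{2-N}$. For $N\geq5$ we have
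$\kappa\leq1.052\,b<0.221$. The first bound in (\ref{oe}) is then at most
$\kappa\pi^2r^2/8\leq0.28\,r^2$, and the second is at most
$2|z_1z_2|\zeta(3)/\pi^3\leq0.04\,r^2$. Since
$1-B\geq r^2/2-r^4/8\geq0.45\,r^2$, inequality (\ref{loss}) follows.

For $N=4$ inequality (\ref{loss}) is tight at second order, and we need
the cubic terms. Two standard Fourier sums are
\begin{align}
\frac{32}{\pi^4}\sum_{k\ \mathrm{odd}}\frac{1-\cos(k\pi\tau/2)}{k^4}
&=\frac{\tau^2}2-\frac{|\tau|^3}6\qquad(|\tau|\leq2),\label{sum1}\\
2\sum_{l\geq1}\frac{\sin^4l\pi z}{(l\pi)^4}
&=\frac23|z|^3-z^4\qquad(|z|\leq1/2).\label{sum2}
\end{align}
Here $|\tau|\leq2r<2$ and $\langle|\tau|^3\rangle\geq r^3$, so
(\ref{sum1}) gives $E-C_{\rm o}\leq r^2/2-r^3/6$. The series in
(\ref{sum2}) is unchanged under $|z|\to1-|z|$, so it is at most
$2|z|^3/3$ for all $|z|\leq1$. H\"older's inequality then gives
$|C_{\rm e}|\leq\frac23\prod_j|z_j|^{3/4}\leq\frac23(r/2)^3=r^3/12$.
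Finally $B\leq(1-r^2/4)^2$, whence
\begin{equation}
E-C\leq\frac{r^2}2-\frac{r^3}{12}\leq\frac{r^2}2-\frac{r^4}{16}\leq1-B.
\end{equation}
This proves (\ref{loss}) for all $N\geq4$.

Next, $1-\cos k\Theta\leq k^2(1-\cos\Theta)$ gives
$\delta\leq\kappa(1-\cos\Theta)$. The number $\kappa(1+\beta)/(2\beta)$
equals $8/\pi^2<0.82$ for $N=4$ and is below $0.71$ for $N\geq5$, so it
is at most $B$. Together with (\ref{loss}), this yields
\begin{equation}
X-C\leq1-\beta+\delta-B(1-\cos\Theta)
\leq1-\beta+\delta-\frac{1+\beta}{2\beta}\,\delta ,
\end{equation}
which is (\ref{key}). The proof of the main result is complete.

Equation (\ref{coin}) also settles the usual figures of merit. The
Kullback-Leibler divergence cannot increase under processing of the data.
Processing the coin into the results bounds the strength of every test
from above, and reducing the parity test to wins and losses gives the
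matching lower bound. The largest statistical strength is thus
\begin{equation}
\mathcal S=\frac{1+v}2\log_2\frac{1+v}{1+\beta}
+\frac{1-v}2\log_2\frac{1-v}{1-\beta}.\label{strength}
\end{equation}
For the pure state this is $\log_2[2/(1+\beta_N)]$, and for four photons
it is $\log_2(3/2)=0.585$ bits per run.

Now let $v<1$, and let any Bell inequality be evaluated as a sum of
scores $W_i$ from $n$ independent runs. Write $2\Delta_i$ for the
difference between the means of $W_i$ under $\nu_+$ and $\nu_-$. Since
$p$ is local, the expected violation is at most
$(v-\beta)\sum_i\Delta_i$. By (\ref{coin}) the quantum variance is at
least $(1-v^2)\sum_i\Delta_i^2$. By the Cauchy-Schwarz inequality, the
expected violation in units of the standard deviation obeys
\begin{equation}
Z\leq\sqrt n\;\frac{v-\beta}{\sqrt{1-v^2}},\label{Z}
\end{equation}
with equality for the parity test.

Table~\ref{tab} evaluates four tests at the visibility of
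Ref.~\cite{zhao}. The same number of fourfold events that gave $76$
standard deviations with the MABK inequality would be expected to give
about $151$ with the parity test. On $\rho_v$, no other projective
measurements and no other inequality can give more. The strength per
event rises by a factor of $2.6$.

\begin{table}[h]
\caption{Four-photon tests at $v=0.784$, each written with scores
$\pm1$. The last two columns follow from Eqs.~(\ref{strength}) and
(\ref{Z}), with the mean score and local bound of the test in place of
$v$ and $\beta$. They are predictions, not new data.}\label{tab}
\begin{tabular}{lcccc}
\hline\hline
Test & Mean score & Local bound & Bits per run & $Z/\sqrt n$\\
\hline
MABK inequality \cite{zhao} & $v/\sqrt2$ & $1/4$ & 0.077 & 0.366\\
GHZ contradiction \cite{zhao} & $v$ & $1/2$ & 0.092 & 0.458\\
Eight settings \cite{cai} & $v$ & $11/32$ & 0.192 & 0.709\\
Optimum over all tests & $v$ & $1/3$ & 0.199 & 0.726\\
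\hline\hline
\end{tabular}
\end{table}

At $v=1$, inequality (\ref{main}) shows that the model reproduces every
certain prediction of the four-photon state with probability at least
$2/3$. No GHZ contradiction with projective measurements on this state
can therefore tolerate an error rate above $1/3$. Finitely many settings
come arbitrarily close to this limit and to the other optimal values.
Restrict the $\theta_j$ to multiples of $\pi/m$, where $m\geq2$ is a
power of two. The local bound for four photons is then exactly
\begin{equation}
\beta_{4,m}=\frac13+\frac2{3m^2},\label{finite}
\end{equation}
so that any error rate below $(1-m^{-2})/3$ is tolerated. The case $m=2$
gives the $25\%$ quoted in Ref.~\cite{zhao}. The value (\ref{finite})
agrees with the formula stated in Ref.~\cite{cai}, where the analytic
proof requires a number of parties that grows with $m$. The following
argument covers four parties and every such $m$.

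The responses are now functions on $\mathbb Z_{2m}$ with
$f_j(x+m)=-f_j(x)$. By H\"older's inequality the score
$\sum_k\prod_j\hat f_j(k)$ is at most $\sum_k|\hat f(k)|^4$ for one of
them, $f$. Let $d(x)$ count the $y\in\{0,\ldots,m-1\}$ with
$f(y+x)\neq f(y)$. Then $d$ is even and subadditive, $d(x+m)=m-d(x)$, and
consequently $d(\pm m/2)=m/2$. The autocorrelation of $f$ is $1-2d/m$, so
\begin{equation}
\sum_k|\hat f(k)|^4=\frac1m\sum_{x\in\mathbb Z_{2m}}w(d(x)),\qquad
w(d)=\left(1-\frac{2d}m\right)_+^2,\label{energy}
\end{equation}
where $(\cdot)_+$ is the positive part. For $0\leq t\leq T=m/2-1$, the
set $A_t=\{x:d(x)\leq t\}$ contains $0$, but contains no pair
$\{x,x+m\}$ and neither of $\pm m/2$. In particular $|A_T|\leq2T+1$.

Kneser's theorem \cite{kneser} states that nonempty subsets of a finite
abelian group satisfy $|A+A'|\geq|A|+|A'|-1$, unless $A+A'$ is a union of
cosets of a nontrivial subgroup. Every nontrivial subgroup of
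$\mathbb Z_{2m}$ contains $m$, and $A_i+A_{t-i}\subseteq A_t$, so the
exception cannot occur here. Thus $u(t)=|A_t|-1$ obeys
$u(i)+u(t-i)\leq u(t)$, and $U(t)=\sum_{i=0}^tu(i)$ obeys
$2U(t)\leq(t+1)u(t)$. It follows that $U(T)\leq T(T+1)$ and
$U(t-1)\leq U(t)(t-1)/(t+1)$. Hence $U(t)\leq t(t+1)$ for all $t\leq T$,
with equality for the square wave, which has $d(x)=|x|$ for $|x|\leq m$.
On the integers $d\geq0$, the convex function $w$ is a nonnegative
combination of the functions $(t+1-d)_+$ with $0\leq t\leq T$, and
$\sum_x(t+1-d(x))_+=U(t)+t+1$. The square wave therefore maximizes
(\ref{energy}), with value
$m^{-1}\sum_{x=0}^{m-1}(1-2x/m)^2=\beta_{4,m}$. Two square waves and
their two mirror images attain this score.

Our model also determines the strength of the pure three-photon state,
which the main result does not cover. We show that
\begin{equation}
\chi^2=\sum_{\rm results}\frac{(q-p)^2}p\leq\frac13\qquad(N=3,\ v=1)\label{three}
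\end{equation}
for all settings, if we now take $\alpha=1$ in (\ref{p}). By Jensen's
inequality the divergence is at most $\log_2(1+\chi^2)$. The value
$\log_2(4/3)$ of the usual GHZ argument \cite{vandam} is then the largest
possible, and $\mathcal S=\log_2[2/(1+\beta_N)]$ holds for the pure state
for every $N\geq3$.

If $B=0$, then $X=C=0$ and $p=q$. Otherwise choose a result with
$|\Theta|\leq\pi/2$, and put $c=\cos\Theta$, $\gamma=C/B$ and
$y=B^{2/3}$. Inequalities (\ref{Gamma}) and (\ref{CB}) hold for $N=3$ as
well, so $|\gamma|\leq2/\pi$. Let a bar denote the mean over the eight
results. Reversing all three results preserves $M$ and reverses $X$ and
$C$. Since $M\geq B$,
\begin{equation}
\chi^2=(X-C)^2\,\overline{M/(M^2-C^2)}\leq J\;\overline{B^2/M},\qquad
J=\frac{(c-\gamma)^2}{1-\gamma^2}.
\end{equation}
Let $K=\frac12\prod_j(1+z_j)-\frac12\prod_j(1-z_j)$,
$L=\sum_jz_j/s_j^2$ and $h=\sum_jz_j^2/s_j^2$. Then $B^2=M^2-K^2$,
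$\overline M=1$, $\overline{KL}=h$ and $\overline{ML^2}=h+h^2$. The
Cauchy-Schwarz inequality gives $\overline{K^2/M}\geq h/(1+h)$, and so
$\overline{B^2/M}\leq1/(1+h)$. Also $h+3=\sum_js_j^{-2}\geq3/y$. It
remains to prove
\begin{equation}
J\leq\frac{3-2y}{3y}=\frac{1-g}{1+g},\qquad g=\frac{5y-3}{y+3}.\label{J}
\end{equation}

For $N=3$ the even harmonics cancel between $\xi=\pm1$. Thus $C$ is the
convolution of the three responses, each averaged over $\xi=\pm1$. It is
symmetric decreasing in $\Theta$ and vanishes at $\pm\pi/2$, so $C\geq0$.
Moreover $C=\langle E(\Theta+\pi\tau/2)\rangle$, with $\tau$ as in case
(iii). Here $E(\pi t/2)=(1-t^2)/2$ for $|t|\leq1$, and
$E(\Theta+\pi)=-E(\Theta)$. So $E(\pi t/2)$ is at least $(1-t^2)/2$ for
all $t$, and its slope in $t$ is at most $1$ in magnitude. With
$t=2\Theta/\pi$ we have $1-|t|\leq c\leq1-t^2$, and also
$r^2\leq3(1-y)$. These facts give
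\begin{equation}
0\leq C\leq c,\qquad C\geq\frac{c-3+3y}2,\qquad
C\geq0.516\,B^{5/2}c-0.027,\label{C3}
\end{equation}
where the last bound keeps the first harmonic and uses (\ref{Gamma}) and
$b\sum_{k=3,5,\ldots}k^{-3}<0.027$.

If $\gamma>c$, then $\gamma-c\leq\gamma-C=\gamma(1-B)$, so
$J\leq0.69(1-B)^2$. This is below $1$, and below $1/3$ when $y\geq3/5$,
so (\ref{J}) holds. If $g\leq\gamma\leq c$, then
$J\leq(1-\gamma)/(1+\gamma)$, and (\ref{J}) holds again. In the remaining
case $0\leq\gamma\leq c$ and $\gamma<g$. Then $y>3/5$, and it suffices to
show $c-\gamma\leq1-g$. For $y\geq0.77$, the second bound in (\ref{C3})
and $1<2B\leq y(1+y)$ give
\begin{equation}
1-(c-\gamma)\geq\frac{3y-2}{y(1+y)}
=g+\frac{(1-y)(5y^2+4y-6)}{y(1+y)(y+3)}\geq g.
\end{equation}
For $0.6\leq y\leq0.77$, the third bound gives
$1-(c-\gamma)\geq0.516\,y^{9/4}-0.027\,y^{-3/2}$. At $y=0.77$ this
function exceeds $0.24$, while $g<0.23$. On the interval its slope is
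below $1$ and that of $g$ is above $1$, so it exceeds $g$ throughout.
This proves (\ref{three}).

In conclusion, we have found the exact statistical strength of every GHZ
state of three or more photons under projective measurements. For four or
more photons we have shown that one test is the most powerful at every
sample size, over a range of visibilities that includes the experiment of
Zhao \textit{et al.} Like the usual GHZ argument, this test uses
correlated settings, and with inefficient detectors it relies on fair
sampling. Two questions are left open. The first is the optimal test for
$v<2\beta/(1+\beta^2)$. Some restriction on $v$ is necessary, because for
four photons just below $v=1/3$ the parity test fails while the
inequalities of Refs.~\cite{zukowski,dvp} are still violated. The second
is whether generalized measurements with more than two outcomes can do
better. The possible gain is limited. For measurement operators of rank
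one, to which any measurement can be refined, Eq.~(\ref{q}) holds with
$2^{-N}$ replaced by a product of weights. Removing the coherence of
$\rho_v$ gives a separable state and deletes $X$. Since
$|X|\leq\min(1,M)$, this local model satisfies (\ref{main}) with $0$ in
place of $\beta$, and $\beta_N$ is exponentially small in $N$.

\end{document}
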